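\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbf G}
\newcommand{\cP}{\mathcal P}
\newcommand{\fM}{\mathfrak M}
\newcommand{\Leb}{\mathrm{Leb}}

\begin{document}

\title[Central limit type theorems for primes]{Central Limit Type Theorems for Generalized Zeckendorf Decompositions of Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive linear recurrence sequence gives every positive integer a unique legal decomposition, and Miller and Wang showed that the number of summands of a random integer is asymptotically Gaussian. We prove that the same law holds for a random prime $p\le x$, for every such recurrence. The error is $O(\log\log x/\sqrt{\log x})$, which is optimal apart from the numerator. Earlier limit laws for primes read the digits off a torus, which requires a Pisot dominant root. We need no assumption on the roots or on the size or order of the coefficients. The method also gives a bivariate Gaussian law for the far-difference representations of primes. Finally, we prove a local limit theorem on the primes for all but finitely many recurrences of each order.
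\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{History}

Zeckendorf's theorem expresses each positive integer uniquely as a sum of non-adjacent Fibonacci numbers, and Lekkerkerker found the average number of terms. Both results extend to the following family.

\begin{definition}
Let $c_1,\dots,c_L\ge0$ be integers with $c_1,c_L>0$, and with $c_1\ge2$ if $L=1$. The associated \textbf{Positive Linear Recurrence Sequence (PLRS)} is
\[
H_{i+1}=\begin{cases}c_1H_i+\dots+c_iH_1+1&(0\le i<L),\\ c_1H_i+\dots+c_LH_{i+1-L}&(i\ge L).\end{cases}
\]
A decomposition $N=\sum\varepsilon_iH_i$ is \textbf{legal} if its digits, read from the top, form a concatenation of blocks $(c_1,\dots,c_{j-1},a)$ with $0\le a<c_j$, possibly followed by $(c_1,\dots,c_j)$ with $j<L$. The \textbf{number of summands} is $s(N)=\sum\varepsilon_i$. We write $\alpha>1$ for the dominant root of the recurrence.
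\end{definition}

Legal decompositions exist and are unique. Our starting point is the following theorem, for whose history we refer to \cite{MW}.

\begin{theorem}[Gaussian Behavior for Integers \cite{MW}]\label{thm:MW}
For every PLRS there are $C,\sigma>0$ such that, for $N$ uniform in $[H_n,H_{n+1})$, the variable $s(N)$ has mean $Cn+O(1)$ and variance $\sigma^2n+O(1)$, and is asymptotically Gaussian.
\end{theorem}

\emph{Does this law survive when $N$ is required to be prime?} For integer bases it does, by Bassily and K\'atai \cite{BK}, and Drmota, Mauduit and Rivat \cite{DMaR} proved a local version. The corresponding results for Fibonacci numbers are due to Drmota and Steiner \cite{DS} and to Drmota, M\"ullner and Spiegelhofer \cite{DMS}. The result closest to ours is that of Steiner \cite{St}, who proved the central limit theorem on primes for a class of recurrences whose digits come from Markov partitions of a torus. Chang and Verwee \cite{CV} recently determined the distribution of the last digits of primes in a family of Pisot systems.

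All of these works detect digits through a point on a torus. This needs $\alpha$ to be a Pisot number, and fails already for $H_{i+1}=H_i+3H_{i-1}$. Without the Pisot property, but with Parry's lexicographic condition on the $c_i$ and with $c_1$ large, the residues of $s$ have been studied on almost primes by Madritsch and Thuswaldner \cite{MT}, and on polynomial values by Drmota, M\"ullner and Rivat \cite{DMuR}.

We answer the question for every PLRS. Throughout, $p$ denotes a prime, $e(t)=e^{2\pi it}$, $\Phi$ is the standard normal distribution function, and
\[ n=\log x/\log\alpha . \]
Implied constants may depend on the numeration system.

\begin{theorem}[Generalized Lekkerkerker Theorem and Gaussian Behavior for Primes]\label{thm:main}
Take any PLRS, and let $C,\sigma$ be as in Theorem \ref{thm:MW}. If $p$ is uniform among the primes up to $x$, then $s(p)$ has mean $Cn+O(\log n)$ and variance $\sigma^2n+O(\sqrt n\log n)$, and
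\[
\sup_{t\in\R}\left|\frac{\#\{p\le x: s(p)\le Cn+t\sigma\sqrt n\}}{\pi(x)}-\Phi(t)\right|\ \ll\ \frac{\log n}{\sqrt n}.
\]
The same holds for the primes in $[H_n,H_{n+1})$.
\end{theorem}

Since $s$ is integer valued, the left side is $\gg n^{-1/2}$. So the rate is optimal up to the factor $\log n$.

Miller and Wang also treat Alpert's \emph{far-difference representation} \cite{Al}. It writes every integer uniquely as a sum of terms $\pm F_i$, where $F_1=1$, $F_2=2,\dots$ are the Fibonacci numbers, with indices at least $4$ apart for equal signs and at least $3$ apart for opposite signs. Their bivariate law holds on the primes as well.

\begin{theorem}[Far-Difference Representations of Primes]\label{thm:far}
Let $\alpha$ be the golden mean, and let $\mathcal K(p)$ and $\mathcal L(p)$ count the positive and negative summands of a uniform prime $p\le x$. Then $(\mathcal K-n/10,\mathcal L-n/10)/\sqrt n$ converges weakly to the centered Gaussian with both variances $(29\sqrt5-25)/1000$ and correlation $(10\sqrt5-121)/179$. Every nonzero linear combination of $\mathcal K$ and $\mathcal L$ satisfies the estimates of Theorem \ref{thm:main}, with its own $C$ and $\sigma$.
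\end{theorem}

Under a size condition we can also count the primes with exactly $k$ summands.

\begin{theorem}[Local Limit Theorem for Primes]\label{thm:local}
There is an absolute constant $C_0$ with the following property. Put $c_*=\max c_i$ and $d=c_1+\dots+c_L-1$, and suppose $\alpha\ge C_0(\log 2c_*)^{20}$. Then there is a $d$-periodic sequence $\varpi_k\ge0$ of mean $1$ such that, uniformly in $k$,
\[
\#\{p\le x:s(p)=k\}=\frac{\pi(x)}{\sqrt{2\pi\sigma^2n}}\left(\varpi_k\,e^{-(k-Cn)^2/2\sigma^2n}+O(n^{-1/70})\right).
\]
If there is no prime modulo which $H_i$ is eventually a nonzero constant, then $\varpi_k=1$. In that case every large $k$ is the number of summands of some prime.
\end{theorem}

As $c_*\le\alpha^L$, the size condition excludes only finitely many recurrences of each order. It also holds whenever $c_1=c_*$ exceeds an absolute constant. In that range we obtain the prime case of \cite[Conjecture 1.1]{DMuR}, namely equidistribution of $s(p)$ to moduli coprime to $d$. Work in progress of Jelinek, Spiegelhofer and Thuswaldner on that case is announced in \cite{DMuR}.

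\subsection{Sketch of Proofs}

The integers with prescribed high digits form an interval, which we call a tile. We discard the lowest $O(\log n)$ digits and split $e(\theta s(N))$ into martingale differences, one for each tile length $Q$. The difference at scale $Q$ oscillates with frequency about $1/Q$. On tiles of a larger length $JQ$ it repeats boundedly many patterns, up to phase.

At any one such frequency, the exponential sum over the primes in a typical tile of length $JQ$ saves a factor $J^{1/2}$. Expanding a pattern into frequencies costs an $L^1$ norm, for which Parseval's identity gives exactly $J^{1/2}$. The problem is therefore to beat Parseval's bound by a small power, for every choice of the $c_i$.

If this were impossible, a limiting argument would produce a white noise which looks the same on all tiles of the same type. Such noises do exist for some substitutions, such as that of Rudin and Shapiro. We show that one would give a linear relation between noises on finitely many tilings with no common vertex. For a PLRS all tiles begin alike and different tiles end differently. This lets us fold the relation into a counterexample on fewer letters, and induction finishes the proof. The folding step adapts Barge's proof of pure discrete spectrum in the Pisot case \cite{Ba}.

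Section \ref{sec:gen} introduces the generating functions, and Section \ref{sec:exp} contains the estimate for primes. The three theorems are proved in Sections \ref{sec:gauss}, \ref{sec:far} and \ref{sec:local}. The $L^1$ estimate is proved in Appendices \ref{app:A} and \ref{app:B}.

\section{Generating Function of the Probability Density}\label{sec:gen}

We describe decompositions by substitutions, as in \cite{DT}.

\begin{definition}
A \textbf{digit system} consists of the following data.
\begin{enumerate}
\item A primitive substitution $\zeta$ on a finite alphabet, whose incidence matrix $S$ has dominant eigenvalue $\alpha>1$.
\item A real label on each position of each word $\zeta(a)$.
\item For each $k\ge0$, a partition of $\Z_{\ge0}$ (or of $\Z$) into intervals, the \textbf{tiles} of level $k$, each having a letter as its type. Tiles of level $0$ are points. A tile of type $a$ and level $k+1$ consists of tiles of level $k$ whose types spell $\zeta(a)$.
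\end{enumerate}
The label of $N$ at level $k$ is that of the position of its level $k$ tile within its level $k+1$ tile. We require that for $1\le N\le x$ the labels above level $n+O(1)$ vanish. Let $s_m(N)$ be the sum of the labels at levels $\ge m$, and put $s=s_0$.
\end{definition}

For a PLRS we take
\begin{equation}\label{eq:zeta}
\zeta(j)=1^{c_j}\,(j+1)\quad(1\le j<L),\qquad \zeta(L)=1^{c_L},
\end{equation}
and label the positions of each word $0,1,2,\dots$. A tile of type $1$ and level $k$ has length $H_{k+1}$. The strings of labels are exactly the legal strings, so the label at level $k$ is $\varepsilon_{k+1}$.

In any digit system, the Perron--Frobenius theorem gives $\ell_a>0$ and $0<\kappa<1/4$ with
\begin{equation}\label{eq:len}
|\zeta^k(a)|=\ell_a\alpha^k+O(\alpha^{(1-4\kappa)k}).
\end{equation}
For $k\le l$ define the matrix generating function
\[
\G_{k,l}(\xi,\theta)_{ab}=\sum e(\xi u+\theta v).
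\]
The sum runs over the level $k$ tiles of type $b$ inside a level $l$ tile of type $a$. Here $u$ is the distance between their left endpoints and $v$ is the sum of the labels at levels $k,\dots,l-1$. We have $\G_{k,l}=\G_{j,l}\G_{k,j}$ for $k\le j\le l$.

The dominant eigenvalue $\lambda(\theta)$ of $S(\theta)=\G_{0,1}(0,\theta)$ is analytic near $0$. Define $C$ and $\sigma$ by
\[
\lambda(\theta)=\alpha\exp\big(2\pi iC\theta-2\pi^2\sigma^2\theta^2+O(\theta^3)\big),
\]
and put $G(t)=\exp(2\pi iCnt-2\pi^2\sigma^2nt^2)$. We always assume $\sigma>0$. The following standard lemma shows in particular that these constants agree with those of \cite{MW}.

\begin{lemma}\label{lem:int}
Let $N$ be uniform in $[1,x]$.

{\rm(a)} The variable $s(N)$ has mean $Cn+O(1)$ and variance $\sigma^2n+O(1)$. The distribution function of $(s(N)-Cn)/\sigma\sqrt n$ is $\Phi+O(n^{-1/2})$.

{\rm(b)} Let $m\ll\log n$. Suppose $|g|\le1$ and that $g(N)$ depends only on the type of the level $m$ tile of $N$ and the position of $N$ in it. Let $\bar g$ be the limiting mean of $g$. Then for $|t|\le n^{-1/2}\log n$,
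\[ \E\,g(N)e(ts(N))=\bar g\,G(t)+O(n^{-1/3}). \]
\end{lemma}

\begin{proof}
The interval $[1,x]$ is a disjoint union of $O(1)$ tiles of each level $k\le n+O(1)$. Such a tile has probability $O(\alpha^{k-n})$, and $s_k$ is constant and $O(|n-k|+1)$ on it. For complex $\theta$ near $0$ we have $S(\theta)^j=\lambda(\theta)^j(\Pi(\theta)+O(\rho^j))$, with $\Pi$ analytic and $\rho<1$. By the quasi-power theorem \cite{Hw}, part (a) holds for $s-s_k$ on a tile of level $k$, with $k$ in place of $n$. Averaging over the tiles gives (a).

For (b) we need only the tiles with $n-k\ll\log n$. On these, replacing $s$ by $s_m-s_k$ costs $O(|t|\log n)$. The sum over the tile is then an entry of $S(t)^{k-m}\gamma$, where $\gamma=O(\alpha^m)$ lists the sums of $g$ over tiles of level $m$. Compare this with its value at $t=0$, using $\Pi(t)=\Pi(0)+O(|t|)$ and $(\lambda(t)/\alpha)^{k-m}=G(t)+O(|t|\log n+n|t|^3)$.
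\end{proof}

Let $M_j(\xi,\theta)$ be defined like $\G_{0,j}(\xi,\theta)$, but giving each level $0$ tile of type $a$ the length $\ell_a$. These matrices are exactly self-similar:
\begin{equation}\label{eq:cocycle}
M_{i+j}(\xi,\theta)=M_j(\alpha^i\xi,\theta)M_i(\xi,\theta).
\end{equation}
At $\theta=0$ they form the spectral cocycle of \cite{BuS}. See also \cite{BGM}, which treats $L=2$, $c_1=1$.

\begin{definition}
A digit system is \textbf{thin} if there are $0<\eta<1/2$ and $\theta_0>0$ such that, uniformly for $j\ge0$, $\xi_0\in\R$ and $|\theta|\le\theta_0$,
\[ \int_{\xi_0}^{\xi_0+1}\|M_j(\xi,\theta)\|\,d\xi\ll\alpha^{(1/2-\eta)j}. \]
\end{definition}

\begin{proposition}\label{prop:thin}
The digit system of every PLRS is thin.
\end{proposition}

\begin{proof}
By \eqref{eq:zeta}, each word $\zeta^L(a)$ begins with $1$ and ends with $a$. By Theorem \ref{thm:nowhite}, $\zeta^L$ has no white field, and so neither does $\zeta$. Now apply Proposition \ref{prop:white}.
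\end{proof}

\section{Exponential Sums over Primes}\label{sec:exp}

In this section $1\le q\le R\le\sqrt x$ and $(j,q)=1$. The weight $w:\Z\to\mathbb C$ is supported in $[1,x]$ and satisfies
\[ |w|\le1,\qquad \sum_N|w(N+1)-w(N)|\ll V:=x/R. \]

\begin{proposition}\label{prop:exp}
We have
\[ \sum_N\Lambda(N)w(N)e(jN/q)\ll x(\log x)^5\left(\frac1q+\frac qR\right)^{1/2}. \]
\end{proposition}

We pass to Dirichlet polynomials, as in \cite{MRT}. Since $R$ may be very small, we need a bilinear estimate with no upper restriction on the shorter variable.

\begin{lemma}\label{lem:bil}
Let $A\ge B\ge1$ and $P=AB\le x$. Let $u_a$ and $v_b$ be bounded by $1$ and supported in $(A,2A]$ and $(B,2B]$. Then
\[ \sum_{a,b}u_av_b\,w(ab)e(jab/q)\ll x(\log x)^{3/2}\left(\frac qR+\frac1q+\frac1B\right)^{1/2}. \]
\end{lemma}

\begin{proof}
Put $\mathcal D(t)=\sum u_av_b(ab)^{it}e(jab/q)$. The $q\times q$ matrix $(e(jrr'/q))$ has norm $\sqrt q$, so
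\[
|\mathcal D(t)|^2\le q\sum_{r\bmod q}\Big|\sum_{a\equiv r}u_aa^{it}\Big|^2\sum_{r'\bmod q}\Big|\sum_{b\equiv r'}v_bb^{it}\Big|^2 .
\]
Integrating against a Fej\'er kernel gives $\int_{|t|\le 2T}|\mathcal D|^2\ll qT\mathcal N$ for $T\ge1$. Here $\mathcal N$ counts the quadruples with
\[ a\equiv a',\quad b\equiv b'\pmod q,\qquad |ab-a'b'|\le H, \]
for some $H\ll P/T$.

Write $a=a'+qk$ and $b'=b-qm$, so that $ab-a'b'=q(kb+a'm)$. Fix $b$ and $m$, and let $g=\gcd(b,m)$. There are $O(1+H/qg)$ possible values of $kb+a'm$. Each fixes $a'$ modulo $b/g$, which leaves $O(Ag/B)$ choices of $a'$, and then $k$ is determined. Hence
\[
\mathcal N\ll\frac AB\sum_{B<b\le2B}\ \sum_{|m|\le B/q}\Big(\gcd(b,m)+\frac Hq\Big)\ll P\log x+\frac{AH}q+\frac{PH}{q^2},
\]
and therefore
\begin{equation}\label{eq:mv}
\int_{|t|\le2T}|\mathcal D|^2\ll qTP\log x+P^2\Big(\frac1q+\frac1B\Big).
\end{equation}

Interpolate $w$ linearly. Let $f(y)$ be $w(e^y)$ times a smooth cutoff which equals $1$ on $[\log P,\log4P]$ and has support of bounded length. Then $f$ is bounded, with variation $O(V)$ and Lipschitz constant $O(P)$. Write $f(y)=\int\phi(t)e^{ity}dt$. Plancherel's theorem applied to $f(y+1/T)-f(y)$ gives
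\[
\int_{T\le|t|\le2T}|\phi|^2\ll\min\Big(1,\frac VT,\frac{VP}{T^2}\Big),
\]
and also $\int|\phi|^2\ll1$. Our sum equals $\int\phi\,\mathcal D$. By Cauchy--Schwarz and \eqref{eq:mv}, the range $|t|\le1$ and each dyadic range with $T\le P$ contribute
\[ \ll\big(qVP\log x+P^2/q+P^2/B\big)^{1/2}. \]
A dyadic range with $T>P$ contributes $O((qVP\log x)^{1/2}(P/T)^{1/2})$. Summing over $T$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exp}]
Put $W=\sqrt R$, so that $1/W\le1/q+q/R$. Vaughan's identity \cite[Chapter 13]{IK} is
\[
\Lambda=\Lambda_{\le W}+\mu_{\le W}*\log-(\mu_{\le W}*\Lambda_{\le W})*1+\mu_{>W}*(\Lambda_{>W}*1).
\]
Both bracketed functions are bounded by $\log x$. The first term is negligible. The last term, and the part of the third in which both variables exceed $W$, split into $O(\log^2x)$ sums covered by Lemma \ref{lem:bil} with $B\ge W$. The part of the third term whose first variable exceeds $W$, but whose second does not, is $O(W^3\log x)=O(x^{3/4}\log x)$.

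In what remains, the first variable $b$ is at most $W$. Partial summation in the other variable gives the bound
\[
\log x\sum_{b\le W}\min\Big(\frac xb,\frac V{\|jb/q\|}\Big)\ll x(\log x)^2\Big(\frac1q+\frac{W+q}R\Big).\qedhere
\]
\end{proof}

\section{Gaussian Behavior}\label{sec:gauss}

We first show that, once $O(\log n)$ digits are removed, the characteristic function near the origin is almost the same on primes as on integers.

\begin{theorem}\label{thm:compare}
Take a thin digit system and $A>0$. There is $B>0$ such that, with $m=\lceil B\log n\rceil$ and uniformly for $|\theta|\le\theta_0$,
\[ \sum_{1\le N\le x}(\Lambda(N)-1)\,e(\theta s_m(N))\ll xn^{-A}. \]
\end{theorem}

\begin{proof}
For $k\ge m$ let $E_k(N)$ be the average of $e(\theta s_m)$ over the level $k$ tile of $N$. With $K=\lfloor n/5\rfloor$ and $D_k=E_{k-1}-E_k$, we have
\[ e(\theta s_m)=E_K+\sum_{m<k\le K}D_k . \]

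\emph{The top scale.} Let $h=x^{0.19}$. The prime number theorem in almost all intervals of length at least $x^{1/6+\epsilon}$ \cite{SV} gives
\[ \int_0^x\Big|\sum_{y<N\le y+h}(\Lambda(N)-1)\Big|\,dy\ll_A xhn^{-A}. \]
The function $E_K$ is bounded by $1$ and has $O(x^{4/5})$ jumps. Hence
\[ \sum_{N\le x}(\Lambda(N)-1)E_K(N)\ll xn^{-A}+x^{4/5}h\log x. \]

\emph{The other scales.} Put $Q=\alpha^k$ and $\delta=\eta\kappa/2$. As $D_k$ has mean zero on each tile of level $k$, we have $\sum_{N\le x}D_k(N)\ll Q$. It therefore suffices to prove
\begin{equation}\label{eq:Dk}
\sum_{N\le x}\Lambda(N)D_k(N)\ll xn^5Q^{-\delta/2},
\end{equation}
since we may then sum over $k>m$ and take $B$ large.

Let $l=k+\lceil\kappa k\rceil$, $J=\alpha^{l-k}\asymp Q^\kappa$ and $R=JQ\ll x^{1/4}$. On a level $k$ tile of type $b$ with left endpoint $y$, we have $D_k(N)=e(\theta s_k(N))g_b(N-y)$ for a function $g_b$ depending only on $b$. It is bounded by $2$, has sum zero, and has $O(1)$ jumps. Likewise $D_k(N)=e(\theta s_l(N))f_a(N-y)$ on a level $l$ tile of type $a$. Extend these functions by zero and write $\tilde f(\xi)=\sum_uf(u)e(\xi u)$. Then
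\[ \tilde f_a(\xi)=\sum_b\G_{k,l}(\xi,\theta)_{ab}\,\tilde g_b(\xi),\qquad \tilde g_b\ll Q. \]

Let $I=\{\xi:Q^{-1-\delta}\le|\xi|\le Q^{-1+\delta}\}$. We claim that the frequencies in $[-\frac12,\frac12]\setminus I$ carry $O(RQ^{-\delta})$ of the integral of $|\tilde f_a|^2$. The partial sums of $f_a$ are $O(Q)$ and vanish outside the tile, so by Parseval the lower frequencies contribute $O(Q^{-2-2\delta}\cdot Q^2R)$. Also $\|f_a(\cdot+i)-f_a\|_2^2\ll Ji$, and averaging this over $1\le i\le Q^{1-\delta}$ bounds the contribution of the higher frequencies by $O(JQ^{1-\delta})$. This proves the claim. By Cauchy--Schwarz,
\[ f_a(u)=\int_I\tilde f_a(\xi)e(-\xi u)\,d\xi+r_a(u), \]
where the sum of $|r_a|$ over the tile is $O(RQ^{-\delta/2})$. The functions $r_a$ contribute $O(xnQ^{-\delta/2})$ to \eqref{eq:Dk}.

For $\xi\in I$, \eqref{eq:len} gives
\[ \G_{k,l}(\xi,\theta)-M_{l-k}(Q\xi,\theta)\ll J|\xi|R^{1-4\kappa}\ll Q^{\delta-2\kappa}\ll1. \]
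Thinness now yields
\begin{equation}\label{eq:L1}
\int_I|\tilde f_a(\xi)|\,d\xi\ll Q^\delta J^{1/2-\eta}.
\end{equation}

Fix $a$ and $\xi\in I$. It remains to bound the sum of $\Lambda(N)e(\theta s_l(N)-\xi(N-y))$ over the $N\le x$ lying in level $l$ tiles of type $a$. Both $s_l(N)$ and $y$ are constant on each such tile. Put $q=\lfloor1/|\xi|\rfloor$, so that $|\xi|$ is within $q^{-2}\ll1/R$ of $1/q$. The sum then has the form in Proposition \ref{prop:exp}, with $j=\pm1$, and so it is
\[ \ll xn^5(1/q+q/R)^{1/2}\ll xn^5Q^{\delta/2}J^{-1/2}. \]
Multiplying by \eqref{eq:L1} gives $O(xn^5Q^{3\delta/2}J^{-\eta})$, which proves \eqref{eq:Dk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove the estimates for $p\le x$ in any thin digit system, which suffices by Proposition \ref{prop:thin}. Compare two laws on $[1,x]$: the uniform law, and the law proportional to $\Lambda$. Apply Theorem \ref{thm:compare} with $A=30$. For $|\theta|\le\theta_0$, the two characteristic functions of $s_m$ differ by some $\Delta(\theta)\ll\min(n^{-30},n|\theta|)$.

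By the Esseen--Fainleib smoothing inequality \cite[Chapter 1]{El}, the two distribution functions differ by at most a constant times
\[
\sup_u\mathrm{Prob}\big(u\le s_m\le u+1/\theta_0\big)+\int_{-\theta_0}^{\theta_0}\Big|\frac{\Delta(\theta)}\theta\Big|\,d\theta,
\]
where the probability is under the uniform law. Since $s=s_m+O(\log n)$, Lemma \ref{lem:int}(a) bounds this by $O(n^{-1/2}\log n)$. The same two facts then give the Gaussian estimate for $s$ under the weighted law.

Taylor expansion of $\Delta$ at $\theta=n^{-10}$, with $s_m\ll n$, shows that the first two moments of $s_m$ under the two laws differ by $O(n^{-7})$. Under the weighted law we therefore have
\[ \E(s-Cn)\ll\log n,\qquad \E(s-Cn)^2=\sigma^2n+O(\sqrt n\log n). \]

Outside a set of probability $O(n^{-4})$ for both, the weighted law and the uniform law on the primes have ratio $1+O(n^{-1}\log n)$. So all three estimates pass to the primes. Taking $x=H_{n+1}-1$ and $x=H_n-1$ and subtracting gives the last assertion.
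\end{proof}

\section{Far-Difference Representation}\label{sec:far}

\begin{proof}[Proof of Theorem \ref{thm:far}]
Alpert \cite{Al} shows that the integers with leading terms $F_1,F_2,\dots$ form consecutive intervals. It follows by symmetry that integers are ordered lexicographically by their strings of digits in $\{-1,0,1\}$. We obtain a digit system on $\Z$ with seven letters:
\[
o\mapsto1^-\,o\,1^+,\quad 1^\pm\mapsto2^\pm,\quad 2^\pm\mapsto3^\pm,\quad 3^+\mapsto1^-\,o,\quad 3^-\mapsto o\,1^+ .
\]
Each occurrence of $1^\pm$ records a summand of sign $\pm$. Label the occurrences of $1^+$ by $a$, those of $1^-$ by $b$, and all other positions by $0$. Then $s=a\mathcal K+b\mathcal L$. By \cite[Section 6]{MW},
\[
C=\frac{a+b}{10},\qquad \sigma^2=\frac{\sqrt5}{250}(a+b)^2+\frac{\sqrt5-1}{40}(a-b)^2,
\]
and $\sigma>0$ unless $a=b=0$.

We have $\det(I-zS)=(1-z-z^2)(1+z^2)(1+z^3)$, so no eigenvalue of $S$ has modulus $\sqrt\alpha$. (For substitutions of constant length, the role of this condition was found by Berlinkov and Solomyak \cite{BeS}.) Suppose there were a white field, in the sense of Definition \ref{def:white}. The vectors $y_k$ of its total increments over tiles of level $k$ would satisfy $y_{k+1}=Sy_k$ and $y_k\ll\alpha^{k/2}$ for all $k\in\Z$. This forces $y_k=0$ for all $k$, so the field would vanish.

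By Proposition \ref{prop:white} the system is thin, and Section \ref{sec:gauss} applies to every nonzero combination $a\mathcal K+b\mathcal L$. The Cram\'er--Wold theorem completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:local} (Local Limit Theorem)}\label{sec:local}

Here no digit may be discarded, so we need a much smaller $L^1$ norm. The next lemma adapts estimates of \cite{FM,MT,DMuR} to an arbitrary PLRS. Its use in the circle method follows \cite{May,DMuR}. Put
\[ \mathcal F(\xi,\theta)=\sum_{1\le N\le x}e(\xi N+\theta s(N)). \]
Splitting $[1,x]$ into tiles gives $\mathcal F\ll\sum_{l\le n+O(1)}\|\G_{0,l}\|$.

\begin{lemma}\label{lem:norms}
{\rm(a)} If $C_0$ is large enough, the average of $\|\G_{k,l}(\xi,\theta)\|$ over any interval of $\xi$ of length at least $1/H_{k+1}$ is $O(\alpha^{(l-k)/20})$.

{\rm(b)} Suppose that among any $L+1$ consecutive numbers $\theta+\xi H_i$, one is at distance at least $\delta$ from $\Z$. Then $\mathcal F(\xi,\theta)\ll xe^{-c\delta^2n}$, where $c>0$ depends only on the recurrence. The hypothesis always holds with some $\delta\gg\|d\theta\|$.
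\end{lemma}

\begin{proof}
(a) A chain of nested tiles from level $l$ down to level $k$ has its types determined by the top type and the set of levels of type $1$. There are at most $2^{l-k}$ such sets. Fix one and sum over the digits. A level $i$ of type $1$ whose parent has type $j$ gives a factor at most $\min(c_j,\|\theta+\xi H_{i+1}\|^{-1})$. The other levels give factors of modulus $1$.

Cover a range of length at least $1/H_{i+1}$ by intervals of length $1/(c_jH_{i+1})$. The suprema of this factor on these intervals have average $O(\log2c_*)$, with an absolute constant. If $i'>i$ is the next level of type $1$, then $c_jH_{i+1}\le H_{i'+1}$, so we can repeat the argument inside each interval. The total is $O((C_1\log2c_*)^{l-k})$ with $C_1$ absolute. Take $C_0=C_1^{20}$.

(b) Every tile of level $k+3L+1$ begins with a tile of type $1$ and level $k+2L+1$. So it contains level $k$ tiles of type $1$ at offset $0$ with label sum $0$, and at offset $H_i$ with label sum $1$ for each $k+L<i\le k+2L+1$. Cancellation between two of these terms gives
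\[ \sum_b|(\G_{k,k+3L+1})_{ab}|\,\ell_b\le(1-c'\delta^2)\,\alpha^{3L+1}\ell_a \]
with $c'>0$, and we iterate. Finally, the numbers $z_i=\theta+\xi H_i$ satisfy $z_{i+L}-\sum_jc_jz_{i+L-j}=-d\theta$, which gives the last claim.
\end{proof}

\begin{proposition}\label{prop:circle}
Uniformly for $\theta\in\R$ and $2\le D\le n^{12}$,
\[
\sum_{N\le x}\Lambda(N)e(\theta s(N))=\sum_{q\le D}\frac{\mu(q)}{\varphi(q)}\sum_{\substack{j\bmod q\\(j,q)=1}}\mathcal F(j/q,\theta)+O(xD^{-1/6}).
\]
\end{proposition}

\begin{proof}
For $2\le E\le2\sqrt x$, let $\fM(E)$ be the union of the arcs $|\xi-j/q|\le E/x$ with $q\le E$. We first show
\begin{equation}\label{eq:hybrid}
\int_{\fM(E)}|\mathcal F(\xi,\theta)|\,d\xi\ll E^{3/20}\log E.
\end{equation}
The levels $l$ with $\alpha^l\le x/E^3$ contribute $O(1)$ trivially. It suffices to show that each of the other $O(\log E)$ levels contributes $O(E^{3/20})$. If $\alpha^l\le E^3$, this is Lemma \ref{lem:norms}(a).

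Otherwise write $\G_{0,l}=\G_{l_2,l}\G_{l_1,l_2}\G_{0,l_1}$ with $\alpha^{l_1}\asymp E^2$ and $\alpha^{l-l_2}\asymp E$. The integral of the first factor over one arc is $O(\alpha^{-l_2}E^{1/20})$. The second factor is $O(\alpha^{l_2}E^{-2})$. The third is a trigonometric polynomial of degree $O(E^2)$, while the arcs have length $O(E^{-2})$ and their centers are $E^{-2}$ apart. By the Sobolev--Gallagher and Bernstein inequalities, its suprema on the arcs add up to $O(E^2\int_0^1\|\G_{0,l_1}\|)=O(E^{2+1/10})$. This proves \eqref{eq:hybrid}.

Our sum is $\int_0^1\mathcal S(\xi)\mathcal F(\xi,\theta)\,d\xi$, where $\mathcal S(\xi)=\sum_{N\le x}\Lambda(N)e(-\xi N)$. We use two classical estimates \cite[Chapters 5 and 13]{IK}. For $E\le\sqrt x$, Vinogradov's bound gives $\mathcal S\ll(xE^{-1/2}+x^{4/5})n^4$ outside $\fM(E)$. For $q,\,x|\beta|\le n^{O(1)}$, the Siegel--Walfisz theorem gives
\begin{equation}\label{eq:SW}
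\mathcal S(j/q+\beta)=\frac{\mu(q)}{\varphi(q)}\sum_{N\le x}e(-\beta N)+O_A(xn^{-A}).
\end{equation}
Together they give $\mathcal S\ll xE^{-1/3}$ outside $\fM(E)$. Since $\fM(\sqrt x)$ is the whole circle, a dyadic sum of \eqref{eq:hybrid} bounds the integral of $|\mathcal S\mathcal F|$ outside $\fM(D)$ by $O(xD^{-1/6})$.

Now insert \eqref{eq:SW} on the wider arcs $q\le D$, $|\beta|\le D^3/x$. Extending the $\beta$ integral to the whole circle turns it into $\mathcal F(j/q,\theta)$. By Cauchy--Schwarz this costs $O(xD^{-3/2}/\varphi(q))$ for each fraction, and $O(xD^{-1/2})$ in total.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\Psi(\theta)=x^{-1}\sum_{N\le x}\Lambda(N)e(\theta s(N))$ and $\tau=n^{-1/2}\log n$. If $\theta$ is at distance more than $\tau$ from $d^{-1}\Z$, then Proposition \ref{prop:circle} with $D=n^{12}$ and Lemma \ref{lem:norms}(b) give $\Psi(\theta)\ll n^{-2}$.

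Now let $\theta=r/d+t$ with $|t|\le\tau$, and let $q\le D\le n^{1/10}$. The sequence $z_i=r/d+jH_i/q$ lies in $(dq)^{-1}\Z/\Z$ and satisfies the recurrence. There are two cases.

\emph{Case 1: $z_i$ never has $L$ consecutive zeros.} Lemma \ref{lem:norms}(b) applies with $\delta=1/(2dq)$, so $\mathcal F(j/q,\theta)$ is negligible.

\emph{Case 2: $z_i$ is eventually zero.} The recurrence acts as an endomorphism of a group of order $(dq)^L$, and the kernels of its iterates stabilize after $O(\log2q)$ steps. So $z_i=0$ from an index $O(\log n)$ onward. Thus Lemma \ref{lem:int}(b) applies to $g(N)=e(rs(N)/d+jN/q)=e(\sum\varepsilon_iz_i)$.

Consequently
\[ \Psi(r/d+t)=W_r(D)G(t)+O(Dn^{-1/3}+D^{-1/6}), \]
where $W_r(D)$ is independent of $x$ and $t$, and only fractions in Case 2 contribute to it. Taking $t=0$ and $x\to\infty$ with $D$ fixed shows that $W_r=\lim\Psi(r/d)$ exists and equals $W_r(D)+O(D^{-1/6})$. With $D=n^{1/10}$ we obtain $\Psi(r/d+t)=W_rG(t)+O(n^{-1/60})$.

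Integrate $\Psi(\theta)e(-k\theta)$ over the circle, and remove the weight $\Lambda$ as in Section \ref{sec:gauss}. This gives the theorem with $\varpi_k=\sum_{r\bmod d}W_re(-rk/d)$. This number is $d$ times the limiting proportion of primes with $s(p)\equiv k\pmod d$.

Finally, suppose $W_r\ne0$ for some $r\not\equiv0\pmod d$. Then Case 2 occurs with a squarefree $q$. So $H_i$ is eventually a nonzero constant modulo $q$, and hence modulo some prime factor of $q$.
\end{proof}

\section{Conclusion and Future Research}

The Gaussian laws of \cite{MW} hold on the primes with no restriction on the recurrence. Since Section \ref{sec:gauss} allows arbitrary labels, the same is true of other statistics with $\sigma>0$, such as the number of distinct summands. We have not settled the following questions.

\begin{enumerate}
\item Does Theorem \ref{thm:local} hold without the size condition? Our argument for a general PLRS says nothing about the lowest $O(\log\log x)$ digits of a prime.
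\item Can the factor $\log n$ in Theorem \ref{thm:main} be removed? It comes from the same digits.
\item What is the best exponent $\eta$ in Proposition \ref{prop:thin}? Our proof uses compactness and gives no explicit value.
\item Is the number of summands of a square Gaussian for every PLRS?
\end{enumerate}

\appendix

\section{White Fields and the $L^1$ Estimate}\label{app:A}

Let $\zeta$ be a primitive substitution, with $\alpha$ and $\ell_a$ as before. In the appendices, a tile of type $a$ and level $k\in\Z$ is a real interval of length $\alpha^k\ell_a$, divided into tiles of level $k-1$ according to $\zeta(a)$. The endpoints of tiles are called vertices.

Let $\Omega$ be the compact space of nested sequences $T$ of tilings of $\R$, one of each level, in which every finite word of types occurs in some $\zeta^j(a)$. Translation acts on $\Omega$ minimally, with a unique invariant probability measure $\mathbb P$ (see \cite{So}). Each pair of adjacent level $k$ tiles that occurs does so with frequency $\gg\alpha^{-k}$. Dilating by $\alpha$ and raising all levels by one is a homeomorphism $U$ of $\Omega$, and it preserves $\mathbb P$. Differences of vertices of one $T$ lie in the countable group $\Gamma_0$ generated by the numbers $\alpha^k\ell_a$.

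\begin{definition}\label{def:white}
A \textbf{field} assigns to each $T\in\Omega$ the distributional derivative $Z_T$ of a continuous function $Y_T:\R\to\mathbb C$, in such a way that the increments of $Y_T$ within a tile depend only on the level and type of the tile and the positions in it. The field is \textbf{white} if, for some $h>0$,
\begin{align}
\E|Z_T(\phi)|^2&=h\|\phi\|_2^2&&\text{for all }\phi\in C_c^\infty(\R),\label{eq:W1}\\
\int_Ie(\xi y)\,dY_T(y)&\ll|I|^{1/2}&&\text{uniformly in $T$, $\xi$ and intervals $I$.}\label{eq:W2}
\end{align}
\end{definition}

By \eqref{eq:W1} and polarization, test functions with disjoint supports give uncorrelated values. In particular, the distributions $Z_T$ of a white field cannot all have a common period.

For a vector $u=(u_a)$, let $P^u_T$ be the measure with mass $u_a$ at the left endpoint of each level $0$ tile of type $a$. Any stationary random measure $P$ with uniformly bounded mass on unit intervals has a \emph{spectral measure} $\Sigma$, defined by
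\[ \E|P(\phi)|^2=\int|\hat\phi|^2\,d\Sigma,\qquad \hat\phi(\xi)=\int\phi(y)e(-\xi y)\,dy. \]
This measure also has uniformly bounded mass on unit intervals.

Let $\Sigma[\omega,k]$ be $\alpha^k$ times the image of $\Sigma$ under $\xi\mapsto\alpha^k\xi-\omega$. Convergence of such measures will mean weak convergence after division by $1+\xi^2$. If $h(\xi)$ is the density of the absolutely continuous part of $\Sigma$, then Lebesgue's differentiation theorem gives
\begin{equation}\label{eq:leb}
\Sigma[\alpha^k\xi,k]\to h(\xi)\,\Leb\quad(k\to\infty)\qquad\text{for almost every }\xi.
\end{equation}

\begin{lemma}\label{lem:blow}
Let $\Gamma\supset\Gamma_0$ be a countable subgroup of $\R$.

{\rm(a)} Suppose that finitely many measures satisfy $\Sigma_i[\omega_\nu,k_\nu]\to h_i\Leb$, with $k_\nu\to\infty$. Then the sequence can be chosen so that also $e(\omega_\nu v)\to1$ for all $v\in\Gamma$.

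{\rm(b)} Along such a sequence, suppose the rescaled spectral measure of $P^u$ tends to $h\,\Leb$ with $h>0$. Let $v_T$ be the last level $0$ vertex of $T$ in $(-\infty,0]$, and put
\[ Z^\nu_T=\alpha^{-k_\nu/2}\sum u_a\,e(\omega_\nu(y-v_T))\,\delta_y, \]
summed over the tiles of level $-k_\nu$, with type $a$ and left endpoint $y$. Along a subsequence, $Z^\nu_T\to Z_T$ as distributions for every $T$, where $Z$ is a white field.
\end{lemma}

\begin{proof}
(a) Consider the limit points, as $k\to\infty$, of the measures $\Sigma_i[\omega,k]$ together with the character $v\mapsto e(\omega v)$ of $\Gamma$. They form a closed set, which is invariant under the action induced by $\omega\mapsto\omega+t$. This action fixes $h_i\Leb$ and multiplies the character by $e(t\,\cdot)$. By Kronecker's theorem these characters are dense in the compact dual of $\Gamma$.

(b) By rescaling, $\E|Z_T^\nu(\phi)|^2=\int|\hat\phi|^2\,d\Sigma[\omega_\nu,k_\nu]\to h\|\phi\|_2^2$. Let $\phi$ be supported in an interval of length $r$, and put $\psi_T(t)=Z^\nu_T(e(\xi\,\cdot)\phi(\cdot-t))$. The processes $|\psi_T|$ and $|\psi_T'|$ are stationary. For large $\nu$, their values on $[0,r]$ are determined by two adjacent tiles of length $\asymp r$, and they recur wherever this pair occurs. The pair has frequency $\gg1/r$. So for every $T$, Sobolev's inequality gives
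\[
|\psi_T(0)|^2\ll\frac1r\int_0^r\big(|\psi_T|^2+r^2|\psi_T'|^2\big)\ll\E|\psi(0)|^2+r^2\,\E|\psi'(0)|^2 .
\]
Therefore, uniformly in $r$ and $\xi$,
\begin{equation}\label{eq:bump}
\limsup_\nu\ \sup_T|Z^\nu_T(e(\xi\,\cdot)\phi)|\ll r\|\phi'\|_2 .
\end{equation}

There are countably many kinds of adjacent pairs. Pass to a subsequence along which $Z^\nu$, with its phase normalized at the left endpoint, converges on the interior of each. Every compact interval lies in the interior of some pair. Moving the normalizing vertex changes the phase by a factor tending to $1$. So the limit $Z_T$ exists for every $T$, and inside a tile it depends only on the level and type. Dominated convergence gives \eqref{eq:W1}.

Finally, mollify the indicator of an interval $I$ at the scales $2^{-i}\le|I|$. Consecutive mollifications differ by two bumps of width $O(2^{-i})$. By \eqref{eq:bump}, $e(\xi\,\cdot)Z_T$ is $O(2^{-i/2})$ on these bumps, and it is $O(|I|^{1/2})$ on the first mollification. Summing the series shows that $Z_T$ has a continuous primitive satisfying \eqref{eq:W2}.
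\end{proof}

\begin{proposition}\label{prop:white}
If $\zeta$ has no white field, then every digit system based on $\zeta$ is thin.
\end{proposition}

\begin{proof}
Put $\beta_\theta(j)=\alpha^{-j/2}\sup_{\xi_0}\int_{\xi_0}^{\xi_0+1}\|M_j(\xi,\theta)\|\,d\xi$. The frequencies of $M_i$ are $O(\alpha^i)$. So $M_i'$ is the convolution of $M_i$ with a kernel of $L^1$ norm $O(\alpha^i)$. If we cover a unit interval by pieces of length $\alpha^{-i}$, the suprema of $\|M_i\|$ on the pieces therefore add up to $O(\alpha^{3i/2}\beta_\theta(i))$. With \eqref{eq:cocycle} this gives
\[ \beta_\theta(i+j)\le C_2\,\beta_\theta(i)\beta_\theta(j), \]
where $C_2$ is independent of $\theta$. For fixed $j$, $\beta_\theta(j)$ is continuous in $\theta$. It is thus enough to prove that $\beta_0(j)\to0$.

Suppose not. Then there are letters $a,b$ and sequences $j_\nu\to\infty$ and $\xi_\nu$ such that the densities
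\[ \rho_\nu(\xi)=\alpha^{-j_\nu}|M_{j_\nu}(\xi_\nu+\xi,0)_{ab}|^2 \]
satisfy $\int_0^1\sqrt{\rho_\nu}\gg1$. They have uniformly bounded mass on unit intervals, since the frequencies of $M_j$ are uniformly separated. Let $\Sigma$ be the spectral measure of the left endpoints of the level $0$ tiles of type $b$. The Fourier transforms of $\rho_\nu$ and $\ell_a\Sigma[\xi_\nu,0]$ are supported on the locally finite set of distances between these endpoints. By unique ergodicity, their coefficients at each point differ by $o(1)$. So along a subsequence they have a common limit $\rho$.

The measure $\rho$ is not singular. Otherwise some open set of arbitrarily small length would carry all but $o(1)$ of the mass of $\rho_\nu$ on $[0,1]$, and Cauchy--Schwarz would give $\int_0^1\sqrt{\rho_\nu}\to0$. So \eqref{eq:leb} holds for $\rho$ at some $\xi$ with $h(\xi)>0$. Each $\rho[\alpha^k\xi,k]$ is a limit of measures $\ell_a\Sigma[\omega,k]$. A diagonal choice and Lemma \ref{lem:blow} now produce a white field, a contradiction.
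\end{proof}

\section{No White Fields for a PLRS}\label{app:B}

Call a primitive substitution \emph{admissible} if all the words $\zeta(a)$ begin with the same letter and each $\zeta(a)$ ends with $a$.

\begin{theorem}\label{thm:nowhite}
An admissible substitution has no white field.
\end{theorem}

Suppose otherwise, and let $\zeta$ be a counterexample with as few letters as possible. Three lemmas will produce a smaller one. The last two follow the branching and quotient steps of \cite{Ba}. The first provides what we use in place of the Pisot hypothesis there.

\begin{lemma}\label{lem:rel}
There are white fields $Z,Z'$, a countable group $\Gamma$, an integer $r\ge1$, and measurable, translation equivariant $r$-element sets $\cP(T)\subset\Omega\setminus\{T\}$ such that, almost surely,
\begin{equation}\label{eq:rel}
Z'_T=\sum_{T'\in\cP(T)}Z_{T'} .
\end{equation}
Moreover, no two members of $\{T\}\cup\cP(T)$ share a vertex, and all differences of their vertices lie in $\Gamma$.
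\end{lemma}

\begin{proof}
\emph{Step 1: a joining.} Let $v>0$ be the distance between two level $0$ tiles of the same type in some $T$. Let $\lambda$ be a weak limit point of the Ces\`aro averages over $k\ge0$ of the laws of $(T,T-\alpha^kv)$. Both marginals of $\lambda$ are $\mathbb P$, and $\lambda$ is invariant under simultaneous translations and under $U\times U$. With probability bounded below, the level $k$ tile at the origin recurs at distance $\alpha^kv$. So the diagonal has mass $\lambda_0>0$.

The difference between a vertex of $T$ and a vertex of $T'$ is well defined in $\R/\Gamma_0$. Let $\lambda_{\rm at}$ be the restriction of $\lambda$ to the cosets of positive mass, and let $\Gamma$ be the countable group they generate. Put $\lambda_{\rm c}=\lambda-\lambda_{\rm at}$. Both parts inherit the two invariances, and the diagonal belongs to $\lambda_{\rm at}$.

\emph{Step 2: the continuous part is uncorrelated.} Take a white field $Z^0$ and a test function $\phi$ with $\|\phi\|_2=1$. Put $\phi_\epsilon(y)=\epsilon^{-1/2}\phi(y/\epsilon)$ and $g_\epsilon(T)=Z^0_T(\phi_\epsilon)$. This function is continuous on $\Omega$, and it is $O(1)$ by \eqref{eq:W2}. By \eqref{eq:W1},
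\[ \int g_\epsilon(T)\overline{g_\epsilon(T')}\,d\lambda=0 . \]

Let $z_a$ be the restriction of $Z^0$ to a level $0$ tile of type $a$. By \eqref{eq:W2}, $\hat z_a$ is bounded. Let $m_{ab}(dy)$ be the frequency, under $\lambda_{\rm c}$, of overlapping level $0$ tiles of $T$ and $T'$ with types $a,b$ and offset $y$. This measure is finite and has no atoms. Neighborhoods of the vertices contribute $O(\epsilon)$, so Plancherel's theorem gives
\[
\Big|\int g_\epsilon(T)\overline{g_\epsilon(T')}\,d\lambda_{\rm c}\Big|\le\sum_{a,b}\int|\hat m_{ab}\,\hat z_a\hat z_b|\,|\hat\phi_\epsilon(-\xi)|^2\,d\xi+O(\epsilon).
\]
By Wiener's lemma this tends to $0$ with $\epsilon$. Hence
\begin{equation}\label{eq:neg}
\int_{T\ne T'}g_\epsilon(T)\overline{g_\epsilon(T')}\,d\lambda_{\rm at}\ \longrightarrow\ -\lambda_0h\ne0 .
\end{equation}

\emph{Step 3: finitely many partners.} Disintegrate $\lambda_{\rm at}=\int\delta_T\otimes\lambda_T\,d\mathbb P(T)$. Let $\pi_k(T,T')$ be the $\lambda_T$-measure of the set of tilings having the same level $k$ tile at the origin as $T'$. Given $T$, only countably many such tiles are possible, so $\pi_k>0$ almost everywhere. Now $\pi_k$ is nonincreasing in $k\in\Z$, and by $U$-invariance its law does not depend on $k$. So it is almost everywhere constant in $k$. The tiles at the origin almost surely exhaust $\R$, so letting $k\to\infty$ gives $\pi_k=\lambda_T(\{T'\})$.

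Thus $\lambda_T$ is purely atomic, and distinct atoms never share a tile at the origin. By translation invariance they share no tile anywhere. They share no vertex either, since all the words $\zeta(a)$ begin alike. One of the atoms is $T$ itself.

By ergodicity, the list of masses of the other atoms is almost surely constant. For each value in this list, let $\cP(T)$ be the finite set of atoms $T'\ne T$ with that mass, and put
\[ \mathcal Jg(T)=\sum_{T'\in\cP(T)}g(T'). \]
The operator $\mathcal J$ is bounded on $L^2(\mathbb P)$, because the second marginal of $\lambda_{\rm at}$ is at most $\mathbb P$. It commutes with translations and with $U$. By \eqref{eq:neg}, we may choose the value so that $\mathcal Jg_\epsilon\ne0$ for some $\epsilon$.

\emph{Step 4: the relation.} Write the absolutely continuous subspace of the translation flow on $L^2(\mathbb P)$ as a direct integral $\int^\oplus\mathcal H_\xi\,d\xi$. It contains $g_\epsilon$. So $\mathcal J$ acts on it through operators $\mathcal J_\xi$ which are nonzero on a set of positive measure.

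Testing the left endpoints of the level $k$ tiles of type $a$ against $\phi$ gives a function in $L^2(\mathbb P)$. Its component at $\xi$ is $\hat\phi(\xi)\mathbf e_a^k(\xi)$, for some $\mathbf e^k_a(\xi)\in\mathcal H_\xi$. As $a$, $k$ and $\phi$ vary, these functions span a dense subspace. Subdividing tiles gives
\[ \mathbf e^k_b(\xi)=\sum_aM_1(\alpha^k\xi,0)_{ab}\,\mathbf e^{k+1}_a(\xi). \]
Since $\zeta(a)$ ends with $a$, the expansion of $\det M_1(\xi,0)$ has a unique term of highest frequency, which comes from the last letters. So this determinant vanishes only on a discrete set. It follows that the vectors $\mathbf e_a^0(\xi)$ span $\mathcal H_\xi$ for almost every $\xi$.

Choose such a $\xi$ with $\mathcal J_\xi\ne0$, at which \eqref{eq:leb} holds for all linear combinations of the measures $P^u$ and $\mathcal JP^u$. This imposes only finitely many conditions, by polarization. Choose $u,u'$ with
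\[ \mathcal J_\xi\sum u_a\mathbf e^0_a(\xi)=\sum u'_a\mathbf e^0_a(\xi)\ne0. \]
At $\xi$, the spectral densities of $P^u$ and $P^{u'}$ are positive, and that of $\mathcal JP^u-P^{u'}$ is zero. Apply Lemma \ref{lem:blow}(a) to these three measures, and Lemma \ref{lem:blow}(b) to $u$ and $u'$. We obtain white fields $Z$ and $Z'$. Since $\cP$ commutes with $U$, for each test function $\phi$ we have
\[
\sum_{T'\in\cP(T)}e(\omega_\nu(v_{T'}-v_T))\,Z^\nu_{T'}(\phi)-Z'^{\,\nu}_T(\phi)\to0\quad\text{in }L^2(\mathbb P).
\]
The phases tend to $1$ because $v_{T'}-v_T\in\Gamma$. This gives \eqref{eq:rel}.
\end{proof}

\begin{lemma}\label{lem:branch}
There are a white field and letters $a\ne b$ such that the field has the same increments near the right endpoints of level $0$ tiles of types $a$ and $b$.
\end{lemma}

\begin{proof}
List $\cP(T)$ in a uniformly random order. The level $0$ vertices of the $r+1$ tilings cut $\R$ into cells. Mark each cell by the list of the $r+1$ level $0$ tiles covering it, up to a common translation. There are countably many marks, and the marked cells form a stationary process. So almost surely each mark that occurs recurs infinitely often.

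If every mark had only one predecessor of positive frequency, the sequence of marks would be periodic. By minimality all level $0$ tilings would then have a common period. So would all the $Z_T$, which is impossible.

Hence two different marks precede the same mark. At the junction exactly one of the $r+1$ tilings has a vertex, and the following mark tells us which. The tiles of the other $r$ tilings cross the junction, so they are the same in both cases. The two marks therefore differ only in the type, $a$ or $b$, of the one tile ending at the junction. Subtract the two instances of \eqref{eq:rel} just to the left of the junction. This gives the claim for $Z$ or for $Z'$.
\end{proof}

\begin{lemma}\label{lem:fold}
Some admissible substitution with fewer letters than $\zeta$ has a white field.
\end{lemma}

\begin{proof}
Take the field and the letters from Lemma \ref{lem:branch}. As $\zeta(a)$ ends with $a$, the tiles of type $a$ and all levels with right endpoint $0$ are nested. They define a tiling of $(-\infty,0]$, and the field gives a primitive $Y_a$ on it with $Y_a(0)=0$. Define $Y_b$ in the same way. Then $Y_a=Y_b$ near $0$.

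Let $\sum_i t_iz^i$ be the characteristic polynomial of $S$. The Cayley--Hamilton theorem gives $\sum_it_iY_a(\alpha^iy)=0$ at every vertex $y$, and hence for all $y\le0$ by continuity. The same holds for $Y_b$. As the polynomial is monic, the equality propagates outward:
\begin{equation}\label{eq:rays}
Y_a=Y_b\quad\text{on }(-\infty,0].
\end{equation}

Form a wedge of oriented circles, one of length $\ell_c$ for each letter $c$, with base point $o$. The substitution defines a map $f$ of the wedge which stretches length by $\alpha$. At level $0$ our two tilings define unit speed paths $\gamma_a,\gamma_b$ in the wedge, parametrized by $(-\infty,0]$. They satisfy $f(\gamma_a(y))=\gamma_a(\alpha y)$, and likewise for $b$. Let $\sim$ be the equivalence relation generated by $\gamma_a(y)\sim\gamma_b(y)$ for all $y\le0$, and let $\mathcal V$ be the class of $o$. The map $f$ respects $\sim$, so $f(\mathcal V)\subset\mathcal V$.

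\emph{The set $\mathcal V$ is finite.} All level $0$ tiles begin with the same tile of level $-1$, say of length $\delta$. So the increments of the field along a forward path of length $\delta$ depend only on the starting point in the wedge. By \eqref{eq:rays}, equivalent points give the same increments. If $\mathcal V$ were infinite, it would contain arbitrarily close points of one circle. The increments on that initial tile would then have arbitrarily small periods, so the primitive would be linear there. By primitivity the field would be constant, which is impossible.

\emph{The new substitution.} The set $\mathcal V$ cuts the wedge into finitely many arcs. The paths $\gamma_a$ and $\gamma_b$ visit $\mathcal V$ at the same times, and in between they traverse whole arcs. Identify arcs that are traversed simultaneously, and take the resulting classes as a new alphabet. Identified arcs have equal lengths, and $f$ maps them to the same sequence of classes. This defines a substitution $\zeta'$. It is primitive, since a high iterate of $f$ maps any arc over every circle.

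\emph{It is smaller and admissible.} Let an arc end at $v\in\mathcal V$. Join $v$ to $o$ by a chain of generating identifications, stopping the first time $o$ is reached. Each point other than $o$ has a unique incoming arc, and each step identifies incoming arcs. So every class contains the last arc of some circle. The last arcs of circles $a$ and $b$ are identified, so there are fewer classes than letters. The same argument with outgoing arcs shows that every class contains the first arc of some circle.

The image under $f$ of the last arc of a circle ends with that same arc. The image of the first arc of a circle begins with the first arc of the common initial letter. Hence $\zeta'$ is admissible.

\emph{It has a white field.} By \eqref{eq:rays}, identified arcs carry the same increments at every level. So the field descends to a field for $\zeta'$. Cutting all tiles at the points of $\mathcal V$ maps $\Omega$ equivariantly to the tiling space of $\zeta'$, and hence carries $\mathbb P$ to its invariant measure. This gives \eqref{eq:W1}. Every interval is covered by two new tiles, each of which is part of an old tile, and this gives \eqref{eq:W2}.
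\end{proof}

Lemma \ref{lem:fold} contradicts the choice of $\zeta$, and Theorem \ref{thm:nowhite} follows.

\end{document}
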